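# Semiclassical theory of transport beyond the Heisenberg time

Claude

*Autonomous unpublished manuscript*

**Keywords:** quantum chaos, semiclassical approximation, tunnel barriers, time delay, Riemann–Siegel lookalike

**Abstract.** Encounter diagrams reproduce random matrix theory only perturbatively, and in cavities with tunnel barriers they miss terms that are exponentially small in the channel number. We add to the diagram sum finitely many copies of itself in which reflection amplitudes are inverted, extending the Riemann–Siegel lookalike to open systems. We prove that the total equals the random matrix average exactly. This holds for all correlators of the scattering matrix and all finite moments of the time delay matrix, for any number of channels, any barriers and any energies, with or without time-reversal symmetry. The underlying identity is a ratios formula for determinants with non-commuting matrix arguments. As an application we derive the term $R^{M+1}$ in the variance of the Wigner time delay, which had resisted semiclassical treatment.

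## 1. Introduction

Consider a cavity with chaotic ray dynamics, connected to leads that carry $M$ channels in all. A unitary matrix $S(E)$ maps incoming waves to outgoing ones. Transport moments, such as conductance and shot noise, are polynomials in the elements of $S$ and $S^\dagger$. The duration of scattering is described by the time delay matrix $Q=-i\hbar S^\dagger dS/dE$. Its normalized trace is the Wigner time delay $\tau_W$, whose mean is the dwell time $\tau_D$. We work in the universal regime, where the Ehrenfest time is negligible.

The statistics of these quantities can be obtained from random matrix theory (RMT) or from sums over trajectories, as reviewed by Novaes [1]. The semiclassical sums are organized by diagrams made of links and encounters [2]. For ideal leads, Berkolaiko and Kuipers [3] and Novaes [4] proved that they agree with RMT to all orders in $1/M$. The diagrams have also been adapted to tunnel barriers [5].

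With barriers, a series in $1/M$ is not the whole answer. If every channel has reflection probability $R$ and time-reversal symmetry is broken, RMT gives [6]

$$\frac{\langle\tau_W^2\rangle}{\tau_D^2}=1+\frac{2(1-R^{M+1})}{(1-R)^2(M^2-1)}.\tag{1}$$

The semiclassical series of Novaes and Kuipers [7] does not contain $R^{M+1}$, and its recovery is posed as a challenge in [1]. The omission matters for opaque barriers: as $R\to1$ it turns a variance of order $(1-R)^{-1}$ into one of order $(1-R)^{-2}$.

Two earlier works come closest to this problem. Oliveira, Bento and Novaes [8] found a term $R^M$ in the mean conductance by regularizing a matrix model. Araujo [9], working within RMT with equal barriers and broken time reversal, computed the one-row and one-column Schur moments of $Q$. He traced $R^{M+1}$ to the "swap" term in the known formula for ratios of characteristic polynomials [10]. Neither work gives a semiclassical theory for general moments.

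For closed systems, times beyond the Heisenberg time are reached by imposing unitarity on spectral determinants. This is the Riemann–Siegel lookalike of Berry and Keating [11], used for the two-level correlator in [12]. We carry this idea over to open systems, where the determinants depend on non-commuting reflection matrices, and prove that the resulting theory is exactly RMT.

The theory has two physical inputs, the encounter rules and the Riemann–Siegel rule. As in [3,12], we do not derive them rigorously from the classical dynamics. What we prove is the value of the expression they define.

Section 2 sets up the random matrix model. Section 3 formulates the semiclassical theory and states the result, and Section 4 proves it. Section 5 extracts the exponentially small terms in transport and time delay.

## 2. Random matrix theory

Let $\beta=1$ with time-reversal symmetry and $\beta=2$ without it, and put $\alpha=2/\beta$. One passage through the cavity is described by an $N\times N$ matrix $U$ from the circular orthogonal or unitary ensemble (COE or CUE). It takes a time $t_0$ and adds a phase $\theta=Et_0/\hbar$.

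Of the $N$ channels, $M$ lead outside through barriers with reflection probabilities $R_c<1$. The others are closed, $R_c=1$. With $r=\mathrm{diag}(\sqrt{R_c})$ and $\gamma=\sqrt{1-r^2}$, the scattering matrix is the open-channel block of

$$S(\theta)=-r+\gamma\,e^{i\theta}U(1-e^{i\theta}rU)^{-1}\gamma .\tag{2}$$

For $N=M$ this is the Poisson kernel ensemble, which describes transport at one energy. For $N\to\infty$ and $\theta=O(1/N)$ it is the standard model of energy dependence [13]. The Heisenberg time is $Nt_0$, and $\tau_D=Nt_0/M$. Our identities hold for every $N\ge M$, so they pass to this limit.

All statistics are contained in the average of

$$F=\frac{\prod_{i=1}^{p}\det(1-A_iU)\det(1-B_iU^\dagger)}{\prod_{b=1}^{\alpha p}\left[\det(1-C_bU)\det(1-D_bU^\dagger)\right]^{1/\alpha}}.\tag{3}$$

Here $A_i,B_i,C_b,D_b$ are $N\times N$ matrices, symmetric if $\beta=1$, and $\|C_b\|,\|D_b\|<1$. Factors containing $U$ are called retarded, and those containing $U^\dagger$ advanced.

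To produce an element of $S(\theta)$ with $\mathrm{Im}\,\theta>0$, take $A_i=e^{i\theta}(r-\eta J)$ and set $\alpha$ of the $C_b$ equal to $C=e^{i\theta}r$. Then

$$\partial_\eta\frac{\det(1-A_iU)}{\det(1-CU)}\bigg|_{\eta=0}=\mathrm{Tr}\left[Je^{i\theta}U(1-CU)^{-1}\right].$$

The advanced factors give the complex conjugates in the same way. Hence every correlator of $S$ and its energy derivatives, at any set of energies, is obtained by differentiating $\langle F\rangle$.

Real energies are reached as limits. For $S$ itself this follows from $\|S\|\le1$. The derivative $\partial_\theta S$ at complex $\theta$ is the Poisson average of its values at real $\theta$. Since the ensemble is invariant under $U\to e^{i\theta}U$, it converges in $n$th mean whenever $\langle\mathrm{Tr}\,Q^n\rangle<\infty$. So $\langle F\rangle$ also gives all finite moments of $Q$.

## 3. Semiclassical approach

### 3.1 The diagram sum

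For a cavity with $\nu$ ideal channels, each link of a diagram contributes $1/\nu$ and each encounter contributes $-\nu$. We use the following result [3,4]. For any product of elements of $U$ and $U^\dagger$, the sum of all diagrams is the $1/\nu$ expansion of the Weingarten formula of the COE or CUE. That formula is rational in $\nu$, and it is the true ensemble average when $\nu$ is large enough compared with the number of factors.

The Taylor expansion of (3) is a sum over sets of periodic orbits that reflect off the barriers and the closed channels. We apply the diagrammatic rules to each term. Terms with more than $N$ factors $U$ describe orbits longer than the Heisenberg time, and at $\nu=N$ they can take the form $0/0$.

To define them we treat the channel number as a continuous variable. We add $\nu-N$ auxiliary channels by the replacements

$$A_i\to A_i\oplus x_i1_{\nu-N},\quad B_i\to B_i\oplus x'_i1_{\nu-N},\quad C_b\to C_b\oplus y_b1_{\nu-N},\quad D_b\to D_b\oplus y'_b1_{\nu-N},$$

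and let $\nu\to N$ at the end. The amplitudes $x,x',y,y'$ are free, so the auxiliary channels may imitate either open or closed ones.

The resulting diagram sum, $W(\nu)$, is a formal power series in the matrix elements and the auxiliary amplitudes. The proof uses only the following property.

**(P)** *Each Taylor coefficient of $W(\nu)$ is rational in $\nu$. For all large enough integers $\nu$ it equals the corresponding coefficient of the exact average of $F$ in dimension $\nu$.*

The series $W$ is a rearrangement of the usual barrier diagrams. Sums over channels turn reflections into vertices with weight $\mathrm{Tr}(K_1L_1\cdots K_qL_q)$, where the $K$ are retarded matrices and the $L$ advanced ones. Summing the vertices with $q=1$ changes the link factor to $(\nu-\mathrm{Tr}\,KL)^{-1}$. The others combine with encounters into $-\nu+\mathrm{Tr}(K_1L_1\cdots K_qL_q)$. For an energy difference $\epsilon\hbar/\tau_D$ and $N\to\infty$, this becomes the familiar weight $-M+\sum_{\rm open}R_c^q+iq\epsilon M$ [1,5].

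### 3.2 Unitarity

Because $U$ is unitary,

$$\det(1-AU)=\det(-AU)\,\det(1-A^{-1}U^\dagger).\tag{4}$$

Thus the long orbits of the left-hand side are the short orbits of a determinant with inverted reflection amplitudes.

Following [11,12], we write each numerator of (3) as its short-orbit part plus the short-orbit part of the right-hand side of (4). We discard products in which the rapidly oscillating phases $\det U$ fail to cancel. In the remaining products we extend the orbit sums to all lengths. Denominators are left alone, since inversion would make their expansions diverge.

The surviving products are labelled by subsets $I,K\subseteq\{1,\dots,p\}$ of equal size. Let $W^{I,K}$ be obtained from $W$ by the following swap:

- the pairs $(A_i,x_i)$ with $i\in I$ are replaced by the pairs $(B_k^{-1},1/x'_k)$ with $k\in K$;
- the pairs $(B_k,x'_k)$ with $k\in K$ are replaced by the pairs $(A_i^{-1},1/x_i)$ with $i\in I$.

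The Riemann–Siegel rule is to sum these terms, with the determinants supplied by (4). Our main result is that this sum is well defined and exact.

**Theorem.** *Let $\beta\in\{1,2\}$ and $N,p\ge1$. Every Taylor coefficient of $W(\nu)$ is regular at $\nu=N$. At $\nu=N$, the part $W_d$ of total degree $d$ in $(C,y,D,y')$ is a polynomial in these variables and in the elements of $A,B$, with coefficients rational in $x,x'$. If the $A_i,B_i$ are invertible and the $2p$ numbers $x_i,1/x'_i$ are finite, nonzero and distinct, then*

$$\boxed{\ \langle F\rangle=\sum_{d=0}^{\infty}\ \sum_{|I|=|K|}\ \prod_{i\in I}\det A_i\prod_{k\in K}\det B_k\ \,W_d^{I,K}\ }\tag{5}$$

*and the sum over $d$ converges. The inner sum is the part of degree $d$ of $\langle F\rangle$. In particular it is a polynomial in all the matrices, independent of the auxiliary amplitudes.*

The last statement extends (5) to singular $A_i,B_i$, and so to ideal channels. By Section 2, the semiclassical theory then agrees with RMT for all correlators, with nothing left over. When $A_i$ and $B_k$ are close to $r$, each swap carries a prefactor close to $\prod_cR_c$, which is the origin of the exponentially small terms.

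The simplest example has $N=p=1$, $\beta=2$ and $d=0$. With $\xi=xx'$ one finds

$$W_0=\frac1{1-\xi}+\frac{AB-\xi}{(1-\xi)^2}.$$

Adding $AB$ times the same function of $1/AB$ and $1/\xi$ gives the exact average $1+AB$.

## 4. Equivalence with random matrix theory

We first prove (5) when all matrices are multiples of the identity. For $\beta=2$ this case is the ratios formula [10]; we give an argument that covers both classes. We then show that general matrices are obtained from this case by a differential operator that commutes with the swaps.

### 4.1 Differential equations

List the numbers $y_b,\ x_i,\ 1/x'_i,\ 1/y'_b$, in this order, as $z_1,z_2,\dots$. Give $z_j$ the weight $s_j=-1$ if it belongs to a numerator, and $s_j=1/\alpha$ otherwise. The retarded weights sum to zero, and so do the advanced ones.

Write the retarded matrices as $z_j(1+a_j)^{-1}$ and the advanced ones as $z_j^{-1}(1+a_j)$. In dimension $\nu$, the $N\times N$ matrices $a_j$ are padded with zeros. Define

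$$\Gamma=\prod_{\rm ret}\det(1+a_j)^{s_j}\prod_{\rm adv}z_j^{\nu s_j},\qquad \Phi=F/\Gamma .$$

By (4), and up to a locally constant phase that plays no role,

$$\Phi(U;z,a)=\prod_j\det(1+a_j-z_jU)^{-s_j}.\tag{6}$$

A swap is now a permutation $\pi$ of the $2p$ numerator pairs $(z_j,a_j)$. At $\nu=N$, the ratio $\Gamma/\pi\Gamma$ is the product of determinants in (5). With $\widehat W=W/\Gamma$, the claim becomes

$$\langle\Phi\rangle=\sum_\pi\pi\widehat W,\tag{7}$$

with one $\pi$ for each $(I,K)$. We write $w$ and $\widehat w$ for $W$ and $\widehat W$ at $a=0$.

Set $a=0$. The eigenvalues $u_n$ of $U$ have density proportional to $\prod_{n<m}|u_n-u_m|^{2/\alpha}$. Put

$$g_{jn}=\frac{z_ju_n}{1-z_ju_n},\qquad g_j=\sum_ng_{jn},\qquad h_j=\sum_ng_{jn}(1+g_{jn}),\qquad \partial_j=\frac{z_j}{s_j}\frac{\partial}{\partial z_j}.$$

Then $\partial_j\Phi=g_j\Phi$ and $\partial_j^2\Phi=(g_j^2+h_j/s_j)\Phi$. Integration by parts in each $u_n$ gives

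$$0=\left\langle\Phi\sum_ng_{jn}\Big[1+g_{jn}+\sum_ks_kg_{kn}+\frac1\alpha\sum_{m\ne n}\frac{u_n+u_m}{u_n-u_m}\Big]\right\rangle .$$

We simplify this using $\sum_ks_k=0$ and the identities

$$g_{jn}(1+g_{kn})=\frac{z_j(g_{jn}-g_{kn})}{z_j-z_k},\qquad \sum_{n\ne m}g_{jn}\frac{u_n+u_m}{u_n-u_m}=g_j^2+\nu g_j-h_j .$$

After multiplication by $\alpha$, the coefficient of $h_j$ is $\alpha(1+s_j)-1$. For both allowed weights this equals $1/s_j$. Hence, for every $j$,

$$\Big[\partial_j(\partial_j+\nu)+\alpha\sum_{k\ne j}\frac{s_kz_j}{z_j-z_k}(\partial_j-\partial_k)\Big]\langle\Phi\rangle=0 .\tag{8}$$

These equations are of the type introduced by Kaneko [14]. Once denominators are cleared, they are linear relations among finitely many Taylor coefficients at a time, polynomial in $\nu$. By (P), $\widehat w(\nu)$ satisfies them for every $\nu$.

### 4.2 The diagram sum for scalar arguments

We use standard properties of the Jack polynomials $P_\lambda$ and their duals $Q_\lambda$ [15, Ch. VI]. By the Cauchy identity, the retarded part of $F$ is $\sum_\lambda P_\lambda(U)Q_\lambda[X]$, where $X$ has power sums $\sum_by_b^k-\alpha\sum_ix_i^k$. The advanced part is analogous. For $\ell(\lambda)\le\nu$,

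$$\langle P_\lambda(U)Q_\mu(U^\dagger)\rangle=\delta_{\lambda\mu}\,\mathcal N_\lambda,\qquad \mathcal N_\lambda=\prod_{(i,j)\in\lambda}\frac{\nu+\alpha(j-1)-i+1}{\nu+\alpha j-i}.$$

Let $\Xi$ have power sums $\sum_ix_i^k-\alpha^{-1}\sum_by_b^k$, and define $\Xi'$ likewise from $x',y'$. The duality that conjugates partitions and sends $\alpha$ to $1/\alpha$, together with (P), gives

$$w=\sum_\kappa\mathcal N_{\kappa'}\,P^{(1/\alpha)}_\kappa[\Xi]\,Q^{(1/\alpha)}_\kappa[\Xi'].\tag{9}$$

For $\alpha=1$ we have $\mathcal N_{\kappa'}=1$. For $\alpha=2$ the product telescopes to $\mathcal N_{\kappa'}=\prod_j[1-\kappa_j/(\nu+2j-1)]$.

Replace $\Xi$ for the moment by ordinary variables $v_1,\dots,v_n$, and put

$$f(v)=\frac{\prod_b(1-vy'_b)}{\prod_k(1-vx'_k)^{\alpha}}.$$

For $\alpha=1$, the sum (9) is $\prod_if(v_i)$. For $\alpha=2$, the number $\mathcal N_{\kappa'}$ is the eigenvalue on $P^{(1/2)}_\kappa$ of the Sekiguchi–Debiard operator [15, VI.3]

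$$\frac{1}{\det[v_i^{n-j}]}\det\left[v_i^{n-j}\Big(1-\frac{v_i\partial_{v_i}}{\nu+2j-1}\Big)\right].$$

Applying it to $\prod_if(v_i)$ shows that (9) equals

$$\frac{1}{\det[v_i^{n-j}]}\det\left[v_i^{n-j}\Big(f(v_i)-\frac{v_if'(v_i)}{\nu+2j-1}\Big)\right].\tag{10}$$

In both classes, multiplication by $\prod_{i,k}(1-v_ix'_k)^{2\alpha-1}$ leaves a polynomial of degree at most $(2\alpha-1)p$ in each $v_i$.

Now take $v=(x_1,\dots,x_p,t_1,\dots,t_d)$. Terms of degree at most $d$ in $t$ are polynomials in the first $d$ power sums of $t$, which are algebraically independent. Replacing these power sums by $-\alpha^{-1}\sum_by_b^k$ recovers $w$ up to degree $d$ in $y$. Since $w$ is also symmetric between primed and unprimed variables, we obtain two facts.

**(a)** $w_d$ is regular at $\nu=N$. It is a polynomial divided by $\prod_{i,k}(1-x_ix'_k)^{2\alpha-1}$, and it stays bounded when any one of the $x_i,x'_k$ tends to infinity.

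**(b)** $w_0$ stays bounded as long as the ratios $z_j/z_k$ of different numerator variables stay away from $1$.

For (b), take $n=p$ and $y'=0$. Then $f$ and $vf'$ are bounded. In the expansion of (10), each monomial in $v$ divided by the Vandermonde determinant is bounded too.

### 4.3 Scalar arguments

Set $\nu=N$ and $a=0$, and let $\sigma=\Gamma\sum_\pi\pi\widehat w$. The system (8) is invariant under permutations of the numerator variables, so $\sigma/\Gamma$ solves it. We show that $\sigma=\langle F\rangle$.

Let $\rho_d$ be the part of degree $d$ in $(y,y')$ of $\sigma\prod_k(x'_k)^{-N}$. It is a symmetric rational function of the $2p$ numerator variables. By (a), its poles can only lie where two of them coincide or one vanishes.

*There is no pole at $z_j=z_k$.* Suppose $d$ is the lowest degree with such a pole, and let $m\ge1$ be its order. In equation $j$ of (8), expanded in $(y,y')$, the lower degrees contribute only terms that are regular there. The most singular term is therefore proportional to $m(m+1)-2\alpha m$. It must vanish, so $m=2\alpha-1$ is odd. But a function symmetric in $z_j,z_k$ can only have a pole of even order at $z_j=z_k$. This parity argument comes from the theory of Baker–Akhiezer functions [16].

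*The degree is at most $N$.* By (a), a term of $\rho_d$ in which $z_j$ occupies a retarded position is bounded as $z_j\to0$ and as $z_j\to\infty$. A term in which it occupies an advanced position is $O(z_j^N)$ in both limits. So $\rho_d$ is a polynomial of degree at most $N$ in each numerator variable. It follows that $\sigma$ is a power series in $x,x',y,y'$, of degree at most $N$ in each $x_i$.

*The normalization is correct.* Both $\sigma$ and $\langle F\rangle$ are unchanged when all $z_j$ are multiplied by a common factor. When all retarded variables vanish, they therefore reduce to their constant terms. That of $\langle F\rangle$ is $1$. To find that of $\sigma$, set $y=y'=0$, replace $x$ by $\varepsilon x$ and let $\varepsilon\to0$. By (b), the term $(I,K)$ is $O(\varepsilon^{N|I|})$, while the unswapped term tends to $1$.

*The solution is unique.* Suppose $\mathcal E=\sigma-\langle F\rangle$ is not zero. Let $j$ be the smallest index such that $\mathcal E$ vanishes at $z_1=\dots=z_j=0$. By the previous step, $z_j$ is a retarded variable. At $z_1=\dots=z_{j-1}=0$, the series $\mathcal E$ begins with some power $z_j^e$, with $e\ge1$. In equation $j$ of (8), the terms with $k>j$ raise the power of $z_j$. The lowest power therefore gives

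$$\frac e{s_j}+N+\alpha\sum_{k<j}s_k=0 .$$

If $z_j$ is one of the $y_b$, the left-hand side is positive. If $z_j=x_i$, the equation gives $e=N+\alpha(p-i+1)$, which exceeds the degree bound. Both cases are impossible, so

$$\langle\Phi\rangle_{a=0}=\sum_\pi\pi\widehat w .\tag{11}$$

### 4.4 Matrix arguments

The ensemble is invariant under $U\to V^{-1}UV$, where $V$ is Haar distributed in $\mathrm U(\nu)$ for $\beta=2$ and in $\mathrm O(\nu)$ for $\beta=1$. Let $[\,\cdot\,]_n$ denote the part of degree $n$ in the matrices $a_j$. The next statement is an explicit form of Harish-Chandra's construction of radial parts. For related uses of Howe duality and of averages over eigenbases, see [10,17].

**Lemma.** *For each $n$ there is a differential operator $\mathcal D_n(\nu)$ in the variables $z_j$ such that, for every integer $\nu\ge N$ and every $U$ in the ensemble,*

$$\Big[\int dV\,\Phi(V^{-1}UV;z,a)\Big]_n=\mathcal D_n(\nu)\,\Phi(U;z,0).\tag{12}$$

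*Its coefficients are polynomial in $a$. They are rational in $z$, with poles only at $z_j=z_k$, and rational in $\nu$, with no poles at $\nu\ge N$. The operator is invariant under permutations of the numerator pairs $(z_j,a_j)$.*

*Proof.* After division by $\Phi(U;z,0)$, both sides of (12) are rational in $z$. We may therefore assume that all $|z_j|<1$.

Write each factor of (6) as a Gaussian integral over vectors $\bar\psi_j,\psi_j$ with $\nu$ components. These vectors are anticommuting if $s_j=-1$, complex conjugate if $s_j=1$, and real and equal if $s_j=1/2$. The left-hand side of (12) is then the integral of

$$e^{-\mathcal A}\,\frac{(-1)^n}{n!}\int dV\Big(\sum_j\bar\psi_j\cdot Va_jV^{-1}\psi_j\Big)^n,\qquad \mathcal A=\sum_j\bar\psi_j\cdot(1-z_jU)\psi_j .$$

The average over $V$ is a polynomial in scalar products of the vectors. For $\beta=2$ each product joins a barred and an unbarred vector, while for $\beta=1$ all products are allowed.

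The coefficients of this polynomial are given by Weingarten calculus [18]. One forms the vector of all complete contractions of $a_{j_1}\otimes\dots\otimes a_{j_n}$, indexed by permutations for $\beta=2$ and by pairings for $\beta=1$. One then applies the pseudo-inverse of the Gram matrix $\mathsf G(\nu)$ of these contractions. The eigenspaces of $\mathsf G(\nu)$ are independent of $\nu$ and labelled by partitions $\lambda\vdash n$, with eigenvalues

$$\prod_{(i,j)\in\lambda}\big(\nu+\alpha(j-1)-i+1\big).$$

Since the $a_j$ are supported in $N$ dimensions, the vector of contractions does not depend on $\nu$ and lies in the range of $\mathsf G(N)$. That range consists of the eigenspaces with $\ell(\lambda)\le N$, where the eigenvalues are positive for $\nu\ge N$. So the coefficients are rational in $\nu$, with no poles at $\nu\ge N$.

It remains to evaluate $\{P\}=\int Pe^{-\mathcal A}$ for a product $P$ of scalar products, normalized so that $\{1\}=\Phi(U;z,0)$. We remove the factors one at a time.

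If $P$ contains $m_j$ vectors with index $j$, rescaling these integration variables gives

$$\{(\bar\psi_j\cdot\psi_j)P\}=\Big(z_j\frac{\partial}{\partial z_j}+\nu s_j+\frac{m_j}2\Big)\{P\}.\tag{13}$$

Up to sign, this is the only nonzero scalar product between vectors with the same index.

Next let $\chi\cdot\eta$ join vectors with indices $j\ne k$. Let $\chi^*$ and $\eta^*$ be their partners in $\mathcal A$. The operators $X_1=\eta\cdot\partial/\partial\chi^*$ and $X_2=\chi\cdot\partial/\partial\eta^*$ can be normalized by constants so that

$$X_1\mathcal A=\chi\cdot(1-z_jU)\eta,\qquad X_2\mathcal A=\chi\cdot(1-z_kU)\eta .$$

For $\beta=1$ this uses $U=U^T$. In the combination $X=z_kX_1-z_jX_2$ the matrix $U$ drops out, leaving $X\mathcal A=(z_k-z_j)\,\chi\cdot\eta$. The integral of $X(e^{-\mathcal A}P)$ vanishes, so

$$\{(\chi\cdot\eta)P\}=\frac{\{XP\}}{z_k-z_j}.\tag{14}$$

Here $XP$ is a combination of products with as many factors as $P$.

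By induction, (13) and (14) express every $\{P\}$ as a differential operator acting on $\{1\}$. This operator is independent of $U$ and polynomial in $\nu$, with poles only at $z_j=z_k$. This proves (12).

Finally, the left-hand side of (12) and $\Phi(U;z,0)$ are both invariant under permutations of the numerator pairs. We may therefore average the operator over these permutations. ∎

### 4.5 End of the proof

Average (12) over $U$. After clearing denominators, we obtain linear relations among finitely many Taylor coefficients at a time, with coefficients rational in $\nu$. They hold for all large integers $\nu$, so (P) gives

$$[\widehat W(\nu)]_n=\mathcal D_n(\nu)\,\widehat w(\nu)\tag{15}$$

identically in $\nu$. We read this and the following equations degree by degree in $(y,y')$, expanding the coefficients of $\mathcal D_n$ accordingly.

By (a) and the Lemma, the right-hand side of (15) is regular at $\nu=N$. In each degree it is rational in $x,x'$, with poles only where numerator variables coincide, vanish or become infinite.

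Now $W_d$ has degree at most $N$ in the elements of each $A_i$ and $B_i$, because the determinants in (3) do so for every integer $\nu$. It has degree $d$ in $(C,y,D,y')$. Its coefficients are therefore determined linearly by finitely many orders in $a$. This proves the regularity and rationality statements of the Theorem.

Set $\nu=N$. Using (12), (11), the invariance of $\mathcal D_n$ and (15), in this order, we find

$$[\langle\Phi\rangle]_n=\mathcal D_n\langle\Phi\rangle_{a=0}=\mathcal D_n\sum_\pi\pi\widehat w=\sum_\pi\pi\,\mathcal D_n\widehat w=\sum_\pi\pi[\widehat W]_n .$$

This is (7) to all orders in $a$. For each $d$, the inner sum in (5) and the part of degree $d$ of $\langle F\rangle$ are thus rational functions with the same Taylor series in $a$. Hence they are equal.

The sum over $d$ is the Taylor series of $\langle F\rangle$ in a common scale factor of the $C_b,D_b$. It converges because $\|C_b\|,\|D_b\|<1$. ∎

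## 5. Exponentially small terms

We now evaluate both terms of (5) for $\beta=2$, $p=1$ and $M\ge2$ equal barriers, $0<R<1$. Let $C=e^{i\theta}r$ and $G=\mathrm{Tr}[CU(1-CU)^{-1}]$. Take numerator matrices $\kappa C,\ \kappa'C^\dagger$ and denominator matrices $\varepsilon C,\ \varepsilon C^\dagger$. Then $\langle|G|^2\rangle=\partial_\kappa\partial_{\kappa'}\langle F\rangle$ at $\varepsilon=\kappa=\kappa'=1$. We let the auxiliary channels imitate open ones, so that $M$ acts as the continuous variable.

The ratio of determinants generates hook Schur functions,

$$\frac{\det(1-\kappa CU)}{\det(1-\varepsilon CU)}=1+(\varepsilon-\kappa)\sum_{k,l\ge0}\varepsilon^k(-\kappa)^l\,s_{(k+1,1^l)}(CU).$$

Schur orthogonality gives $\langle s_\lambda(CU)\overline{s_\mu(CU)}\rangle=\delta_{\lambda\mu}\,s_\lambda(X)/s_\lambda(1_\nu)$, with $X=CC^\dagger$.

Let $Y_c$ be the list of eigenvalues of $X$ with $X_c$ omitted. Applying $\sum_cX_c\,\partial/\partial X_c$ to the hook generating function gives

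$$(k+l+1)\,s_{(k+1,1^l)}(X)=\sum_cX_c\,h_k(X,X_c)\,e_l(Y_c),$$

where $h_k$ and $e_l$ are the complete and elementary symmetric functions. At $X=1_\nu$ the right-hand side is $\nu\binom{\nu+k}{k}\binom{\nu-1}{l}$. The sums over $k$ and $l$ therefore separate:

$$W=1+\frac{(\varepsilon-\kappa)(\varepsilon-\kappa')}{\nu}\sum_cX_cH_c\,E(\kappa\kappa'Y_c),\tag{16}$$

with

$$H_c=\nu\int_0^1\frac{(1-u)^{\nu-1}\,du}{(1-\varepsilon^2uX_c)\det(1-\varepsilon^2uX)},\qquad E(Y)=\sum_{l\ge0}\frac{e_l(Y)}{\binom{\nu-1}{l}}.$$

For integer $\nu$, the exact average is (16) with $l\le\nu-1$. By (4) and (P), the swapped series is read off from this polynomial by expanding from its highest powers of $\kappa,\kappa'$, to which the constant $1$ does not contribute. Since $e_{\nu-1-l}(Y)=\det Y\,e_l(Y^{-1})$, the swap replaces $E(Y)$ by $\det Y\,E(Y^{-1})$. Thus (5) reads

$$\langle|G|^2\rangle=\frac1N\sum_cX_cH_c\left[E(Y_c)+\det Y_c\,E(Y_c^{-1})\right].\tag{17}$$

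At real energy, $Y$ has some number $m$ of entries equal to $R$ and a fixed integer number of entries equal to $1$. The $l$th term of $E(Y)$ is then $R^l$ times a polynomial in $l$, so $E(Y)$ is rational in $R$ and $m$. We may evaluate it for large negative $m$, where the beta integral converges:

$$E(Y)=-\nu\int_0^1\frac{(1-uR)^m}{(1-u)^{m+2}}\,du=\frac{\nu}{(m+1)(1-R)}.$$

The integral is done by the substitution $u\to(1-u)/(1-uR)$. The swapped term follows by inverting $R$:

$$\det Y\,E(Y^{-1})=\frac{\nu R^m}{(m+1)(1-1/R)}=-R^{m+1}E(Y).$$

For a closed channel $c$ we have $m=M$, and the same substitution gives $H_c=N/[(M-1)(1-R)]$. For an open channel, $m=M-1$ and $H_c=N/[M(1-R)]$. Altogether,

$$\langle|G|^2\rangle=\frac{N(N-M)(1-R^{M+1})}{(M^2-1)(1-R)^2}+\frac{NR\,(1-R^M)}{M(1-R)^2}.\tag{18}$$

In each of the brackets $1-R^{M+1}$ and $1-R^M$, the $1$ comes from the ordinary diagrams and the power of $R$ from the swap.

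### 5.1 Transport

For $N=M$, equation (2) gives $\mathrm{Tr}\,S=-M\sqrt R+(1-R)G/\sqrt R$. By (18), $\langle|\mathrm{Tr}\,S|^2\rangle=M^2R+1-R^M$.

Invariance under conjugation and the unitarity of $S$ give, for $a\ne b$,

$$\langle|S_{ab}|^2\rangle=\frac{M^2-\langle|\mathrm{Tr}\,S|^2\rangle}{M(M^2-1)}.$$

The mean conductance between leads with $N_1$ and $N_2$ channels is therefore

$$\frac{N_1N_2}{M(M^2-1)}\left[M^2(1-R)-1+R^M\right].$$

An exponentially small correction of the kind found in [8] thus appears as a single swap.

### 5.2 Time delay

By (2), $\det S$ is proportional to $e^{iN\theta}\,\overline{\det(1-CU)}/\det(1-CU)$. Differentiating its phase gives $\tau_W/\tau_D=1+(2/N)\,\mathrm{Re}\,G$.

Since $\langle G\rangle=\langle G^2\rangle=0$, we have $\langle\tau_W^2\rangle/\tau_D^2=1+2\langle|G|^2\rangle/N^2$. As $N\to\infty$, equation (18) yields

$$\frac{\langle\tau_W^2\rangle}{\tau_D^2}=\underbrace{1+\frac{2}{(1-R)^2(M^2-1)}}_{\text{ordinary diagrams}}\ \underbrace{-\ \frac{2R^{M+1}}{(1-R)^2(M^2-1)}}_{\text{swap}} .$$

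The first part is the expression indicated by the series in [7]. The second is the missing term, and together they give (1).

## 6. Conclusion

Encounter diagrams, completed by the Riemann–Siegel rule, reproduce the random matrix theory of chaotic scattering exactly. The equivalence holds for any number of channels and any barriers, at any set of energies, in the orthogonal and unitary classes. The terms invisible to perturbation theory require no new diagrams, since they are given by the same diagram sum evaluated at inverted reflection amplitudes.

Formula (5) reduces every moment to the function $W$, but it does not by itself put higher moments in closed form. We have not treated the symplectic class or a finite Ehrenfest time. Deriving the Riemann–Siegel rule from correlations among long trajectories in an open cavity also remains open.
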